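\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf The Bound $\chi_f\le 10/3$ for Triangle-Free Graphs\\
of Maximum Degree Four\\
and Bounds for Other Small Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free graph of maximum degree at most four has
fractional chromatic number at most $10/3$. Degree four is the smallest open
case of this extremal problem, and the previous bound was $7/2$.
The known lower bound is $13/4$, and we do not decide whether it is the exact
value. We do prove the upper bound $13/4$ for all such graphs without 5-cycles.

The proofs delete the closed neighborhood of a vertex chosen at random
according to the Perron eigenvector, and then account for a few exceptional
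components of what remains. They use no computer search.

The same method improves the known upper bounds for each maximum degree
$\Delta$ with $5\le\Delta\le 10$.
\end{abstract}

\section{Notation and Preliminaries}

All graphs are finite and simple. A function $x:V(G)\to[0,1]$ is
\emph{feasible} for $G$ if some random independent set $I$ satisfies
$\Pr(u\in I)\ge x(u)$ for every vertex $u$. By discarding vertices of $I$
independently at random, we can make all these inequalities equalities.
A function is feasible if and only if it is feasible on each component.
The \emph{fractional chromatic number} $\chi_f(G)$ is the least $r$ for which
the constant function $1/r$ is feasible. Thus $\chi_f(G)\ge n/\alpha(G)$
for an $n$-vertex graph $G$. We study
\[
F(\Delta)=\sup\{\chi_f(G): G \text{ is triangle-free with maximum degree at most }\Delta\}.
\]

We write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, the closed
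neighborhood and the degree of $v$. These always refer to $G$ unless another
graph is named. Put $G_v=G-N[v]$ and $c(u,v)=|N(u)\cap N(v)|$.
A vertex $u$ of $G_v$ has degree $d(u)-c(u,v)$ in $G_v$.
In a triangle-free graph every 5-cycle is induced.

Let $G$ be connected and have at least one edge. We denote by $\lambda$ the
largest eigenvalue of its adjacency matrix, and by $p$ a corresponding
positive eigenvector, called the Perron eigenvector. The number $\lambda$ lies
between the minimum and the maximum degree. For a set $X$ of vertices let
$p(X)=\sum_{v\in X}p(v)$. For every vertex $u$ and every $k\ge 1$,
\begin{equation}\label{eq:walks}
\lambda^k p(u)=\sum_{u=u_0,u_1,\dots,u_k}p(u_k),
\end{equation}
where the sum is over all walks of length $k$ starting at $u$.
If $G$ is triangle-free, then no walk of length two from $u$ ends in $N(u)$,
and so
\begin{equation}\label{eq:two}
\sum_{v\notin N[u]}c(u,v)\,p(v)=\big(\lambda^2-d(u)\big)p(u).
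\end{equation}

Our main result is $F(4)\le 10/3$. Section~2 compares it and our other bounds
with earlier work, and Section~3 sets up the method. Section~4 treats
$\Delta=4$, and Section~5 treats $\Delta\ge 5$.

\section{Summary of Prior and New Results}

Odd cycles show that $F(2)=5/2$. In 1979, Staton \cite{Sta} proved that
$\alpha(G)\ge 5n/14$ for triangle-free graphs of maximum degree three, which is
best possible. Heckman and Thomas \cite{HT} conjectured the fractional version
$F(3)=14/5$, and Dvo\v{r}\'ak, Sereni and Volec \cite{DSV} proved it.

For maximum degree four, Jones \cite{Jon} proved in 1984 that
$\alpha(G)\ge 4n/13$. Equality holds for the circulant graph on 13 vertices
with distances $\{1,5\}$, and hence $F(4)\ge 13/4$. Pirot and Sereni \cite{PS}
record the determination of $F(4)$ as open, with $13/4\le F(4)\le 7/2$.
To our knowledge, the best published upper bounds for small degrees are the
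following.

\begin{thm}[\cite{MR,MS}]\label{thm:prior}
For every $\Delta\ge 2$,
\[
\text{\rm (a)}\ \ F(\Delta)\le\frac{\Delta+3}{2},\qquad\qquad
\text{\rm (b)}\ \ F(\Delta)\le\frac{(\Delta-1)^2}{\Delta\ln\Delta-\Delta+1}.
\]
\end{thm}

Part (a) is the triangle-free case of the fractional form of Reed's bound
\cite[Theorem 21.7]{MR}. Part (b) follows from a theorem of Martinsson and
Steiner \cite{MS}, which turns Shearer's bound \cite{Sh1} into a statement about
individual vertices and proves a conjecture of Kelly and Postle \cite{KP}.
Davies \cite{Dav} has recently extended that theorem to locally sparse graphs,
with the same bound in the triangle-free case. Part (b) is better than (a) for
$\Delta\ge5$, but not for $\Delta=4$.

Table~\ref{tab:bounds} lists these bounds next to ours, which are in bold.
For comparison, its last column gives Shearer's upper bound \cite{Sh2} on the
smaller quantity $n/\alpha(G)$.

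\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c||c|}
\hline
$\Delta$&Theorem 1(a)&Theorem 1(b)&this paper&$n/\alpha$, from \cite{Sh2}\\
\hline
4&3.5&3.537&{\bf 10/3}&3.347\\
5&4.0&3.954&{\bf 3.742}&3.727\\
6&4.5&4.348&{\bf 4.114}&4.089\\
7&5.0&4.724&{\bf 4.475}&4.436\\
8&5.5&5.086&{\bf 4.827}&4.771\\
9&6.0&5.436&{\bf 5.171}&5.096\\
10&6.5&5.776&{\bf 5.507}&5.412\\
\hline
\end{tabular}
\caption{Upper bounds on $F(\Delta)$ and on $n/\alpha$, rounded up.}
\label{tab:bounds}
\end{table}

\begin{thm}\label{thm:main}
{\rm (a)} $F(4)\le 10/3$.\\
{\rm (b)} If $G$ has maximum degree at most four and has no cycle of length
three or five, then $\chi_f(G)\le 13/4$.\\
{\rm (c)} The bold bounds of Table~\ref{tab:bounds} hold for $5\le\Delta\le10$.
\end{thm}

\begin{proof}
It suffices to consider connected graphs. The graphs $K_2$, $C_5$ and $C_7$ have
fractional chromatic number at most $5/2$. For all other graphs, (a) follows
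from Theorem~\ref{thm:ten} and (b) from Theorem~\ref{thm:nofive}, both in
Section~4. Part (c) follows from Theorem~\ref{thm:high} in Section~5, applied to
the numbers in the Appendix.
\end{proof}

For $\Delta=4$, the bound of Pirot and Sereni \cite{PS} under the stronger
assumption of girth at least seven is $17/5$. Both (a) and (b) improve on it.
Part (a) removes two thirds of the gap between $13/4$ and $7/2$, but the
following question remains open.

\medskip
\noindent{\bf Problem (see \cite{PS}).} Is $F(4)=13/4$?

\medskip
By (b), a counterexample must contain a 5-cycle. There is a concrete obstacle
to going much further with the proof of (a). Subdivide two disjoint edges of
$K_4$ twice each. The resulting graph, which is also exceptional in \cite{DSV},
has four vertices of degree two, four of degree three, and independence number
three. So the probabilities promised to vertices of degrees two and three can
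add up to at most $3/4$, unless this graph is excluded. In our proof they add up
to $299/400$.

\section{Methods}

Averaging over the graphs $G_v$ goes back to Graver and Yackel \cite{GY} and to
Shearer \cite{Sh1,Sh2}. From \cite{Sh2} we also take the idea of asking for more
than $1/2$ at vertices of degree one, with $K_2$ as an exception. Fractional
coloring with degree-dependent demands and exceptional subgraphs comes from
\cite{DSV}. Martinsson and Steiner \cite{MS} choose the deleted vertex with
nonuniform probabilities, and they also obtain a spectral bound. Their demands
depend on auxiliary weights. Ours depend only on the degrees, and we take a new
Perron eigenvector at every step of the induction.

\subsection*{Weighted Deletion Method}

To keep the numbers integral, we measure probabilities in units of $1/M$, and
call $x$ feasible when $x/M$ is. Fix \emph{demands} $M=f_0\ge f_1\ge f_2\ge\cdots$.
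A graph \emph{meets the demands} if $u\mapsto f_{d(u)}$ is feasible for it.
Fix also \emph{slopes} $\delta_d$, and put
\begin{equation}\label{eq:q}
q_d(t)=M-f_d-d\,\delta_d-f_d\,t+\delta_d\,t^2 .
\end{equation}

Let $G$ be a connected triangle-free graph with at least one edge. Suppose that
for each vertex $v$ we are given a function $y_v$ on $V(G_v)$. Suppose also that
each component $H$ of $G_v$ has an \emph{excess} $\eta\ge0$, in the following
sense: $y_v$ becomes feasible on $H$ whenever its values on $H$ are lowered by
nonnegative amounts with sum $\eta$. We call $\eta\,p(v)$ the \emph{debt} of the
pair $(v,H)$. For $u\in V(G_v)$ define the \emph{surplus}
\[
s(v,u)=y_v(u)-f_{d(u)}-\delta_{d(u)}\,c(u,v),
\]
and define the \emph{credit} of a vertex $u$ by
\begin{equation}\label{eq:credit}
\kappa(u)=q_{d(u)}(\lambda)\,p(u)+\sum_{v\notin N[u]}s(v,u)\,p(v).
\end{equation}

\begin{lem}\label{lem:avg}
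Suppose that the debt of each pair $(v,H)$ can be split into nonnegative
payments by the vertices of $H$, so that every vertex $u$ of $G$ pays at most
$\kappa(u)$ in total. Then $G$ meets the demands.
\end{lem}

\begin{proof}
Let $z_v(u)p(v)$ be what $u$ pays for its component of $G_v$. Then $y_v-z_v$ is
feasible for $G_v$. Let $I_v$ be a random independent set which shows this.
Choose $v$ with probability $p(v)/p(V)$, where $V=V(G)$, and put
$I=\{v\}\cup I_v$. This set is independent. For a vertex $u$ of degree $d$,
\[
M\,p(V)\Pr(u\in I)\ge M\,p(u)+\sum_{v\notin N[u]}
\big(f_d+\delta_d\,c(u,v)+s(v,u)-z_v(u)\big)p(v).
\]
We have $p(V\setminus N[u])=p(V)-(1+\lambda)p(u)$. Together with (\ref{eq:two}),
this shows that the right-hand side equals
\[
f_d\,p(V)+\kappa(u)-\sum_{v\notin N[u]}z_v(u)p(v)\ \ge\ f_d\,p(V).\qedhere
\]
\end{proof}

\subsection*{Odd Cycles and Separating Cliques}

The next two facts are standard (see \cite{Chv}), and we include their short
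proofs.

\begin{lem}\label{lem:std}
{\rm (a)} Let $x\ge0$ be a function on the vertices of $C_{2k+1}$ with total
$kM$, and suppose that $x(u)+x(u')\le M$ for every edge $uu'$.
Then $x$ is feasible.\\
{\rm (b)} Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ are induced subgraphs that
intersect in a clique $K$. If $x$ is feasible for $G_1$ and for $G_2$, then it
is feasible for $G$.
\end{lem}

\begin{proof}
We may take $M=1$.

(a) For an edge $e=uu'$, let $I_e$ be the independent set of size $k$ which
avoids $u$ and $u'$. It contains exactly one end of every other edge. Choose
$I_e$ with probability $1-x(u)-x(u')$. These numbers add up to 1. The resulting
marginals have the same sum as $x$ on every edge. Since the cycle is odd, they
equal $x$.

(b) Take random independent sets of $G_1$ and $G_2$ with marginals exactly $x$.
Each has at most one vertex in $K$, so their intersections with $K$ have the
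same distribution. Couple the two sets so that they agree on $K$, and take
their union.
\end{proof}

\section{Progress on $F(4)$}

\noindent{\bf Arbitrary triangle-free graphs}

\medskip\noindent
Here $M=400$, and the demands and slopes are those of Table~\ref{tab:ten}.
The three polynomials in the table have negative discriminants, so they are
positive everywhere.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|c}
\hline
$d$&$f_d$&$\delta_d$&\multicolumn{1}{c|}{$q_d(t)$}&discriminant\\
\hline
0&400&&&\\
1&238&&&\\
2&162&51&$136-162t+51t^2$&$-1500$\\
3&137&25&$188-137t+25t^2$&$-31$\\
4&120&17&$212-120t+17t^2$&$-16$\\
\hline
\end{tabular}
\caption{Demands and slopes for Theorem~\ref{thm:ten}, with $M=400$.}
\label{tab:ten}
\end{table}

\begin{thm}\label{thm:ten}
Every connected triangle-free graph of maximum degree at most four, other than
$K_2$ and $C_5$, meets the demands of Table~\ref{tab:ten}.
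\end{thm}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Clearly it has at least
three vertices. We find its basic structure, define the functions $y_v$, and
then pay all the debts.

\medskip\noindent{\it Step 1: structure.}
Suppose that $G$ has a separating clique. Then $G=G_1\cup G_2$ as in
Lemma~\ref{lem:std}(b), with $G_1$ and $G_2$ connected proper subgraphs. Each
$G_i$ has a vertex whose degree in $G$ is larger than its degree in $G_i$.
We claim that the demands of $G$ are feasible for $G_i$.
If $G_i$ is neither $K_2$ nor $C_5$, this follows from minimality, since the
demands decrease with the degree. If $G_i=K_2$, the two demands are at most 238
and 162, which add up to 400. If $G_i=C_5$, the five demands are at most
$162,162,162,162,152$ in some order, and Lemma~\ref{lem:std}(a) applies.
So $G$ meets the demands by Lemma~\ref{lem:std}(b), a contradiction.

Hence $G$ has no separating clique. In particular its minimum degree is at
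least two, and
\[
2\le\lambda\le 4 .
\]
No 5-cycle of $G$ has three consecutive vertices of degree two, because its
other two vertices would form a separating clique.

Call an edge $uu'$ an \emph{ear} if it lies on a 5-cycle and $d(u)=d(u')=2$.
By the last observation, the other neighbor of each end of an ear has degree at
least three. In particular, distinct ears are disjoint.

\medskip\noindent{\it Step 2: the functions $y_v$.}
On every component of $G_v$ other than a $K_2$, put
$y_v(u)=f_{d(u)-c(u,v)}$. On a component $K_2$ with vertices $u,u'$, put
\[
y_v(u)=\begin{cases}
213&\text{if } d(u)=2,\\
187&\text{if } d(u)\ge3 \text{ and } d(u')=2,\\
200&\text{if } d(u)\ge3 \text{ and } d(u')\ge3.
\end{cases}
\]
Table~\ref{tab:surplus} lists the resulting surpluses. All are nonnegative, so
every term of the credit (\ref{eq:credit}) is nonnegative.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|c}
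\hline
&\multicolumn{5}{c|}{$c(u,v)$, for $u$ not in a component $K_2$}&$u$ in a\\
$d(u)$&0&1&2&3&4&component $K_2$\\
\hline
2&0&25&136&&&0\\
3&0&0&51&188&&0 or 13\\
4&0&0&8&67&212&16 or 29\\
\hline
\end{tabular}
\caption{The surpluses $s(v,u)$.}
\label{tab:surplus}
\end{table}

If both vertices of a component $K_2$ of $G_v$ have degree two, then their other
neighbors are distinct vertices of $N(v)$. So this component is an ear, and its
excess is $2\cdot213-400=26$. A component $C_5$ has excess $5\cdot162-800=10$,
by Lemma~\ref{lem:std}(a). Every other component has excess zero, by the
definition of $y_v$ or by minimality.

Divide the pairs $(v,H)$ with a positive debt into three types.
\begin{itemize}
\item Type 1: $H=C_5$, and $H$ has a vertex of degree two whose two neighbors
have degree at least three. One such vertex pays the debt.
\item Type 2: $H$ is an ear, or $H=C_5$ has a vertex of degree two and is not of
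type~1. In the second case $H$ contains an ear. The two ends of one ear in $H$
pay the debt.
\item Type 3: $H=C_5$, and all its vertices have degree at least three.
\end{itemize}
No vertex pays for two different types. We use repeatedly that all neighbors of
$H$ outside $H$ lie in $N(v)$, and that a vertex lies in at most one component
of $G_v$.

\medskip\noindent{\it Step 3: debts of type 1.}
Fix a vertex $u$ of degree two whose neighbors have degree at least three. Let
$B$ be the sum of $p(v)$ over the pairs $(v,H)$ for which $u$ pays.
We apply (\ref{eq:walks}) with $k=3$.

The walks with $u_2=u$ contribute $2\lambda p(u)$. The walks with $u_2\ne u$ and
$u_3=u_1$ contribute at least $2\lambda p(u)$. For each $v$ counted in $B$,
both neighbors of $u$ lie on $H$ and have a neighbor in $N(v)$. This gives two
further walks ending at $v$. Therefore $2B\le(\lambda^3-4\lambda)p(u)$.

The vertex $u$ pays $10B$. With $t=\lambda-2\in[0,2]$ we get
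\[
\kappa(u)-10B\ \ge\ \big(q_2(\lambda)-5(\lambda^3-4\lambda)\big)p(u)
=(16+2t+21t^2-5t^3)\,p(u)>0 .
\]

\medskip\noindent{\it Step 4: debts of type 2.}
Fix an ear $uu'$. Let $x$ be the other neighbor of $u$, and $z$ the other
neighbor of $u'$. The vertices $x$ and $z$ are nonadjacent and have degree at
least three, and $S=N(x)\cap N(z)$ is nonempty. Put $Q=p(u)+p(u')$ and
$Y=\lambda^2-\lambda-1$. The eigenvalue equations at $u,u'$, and then at $x,z$,
give
\begin{equation}\label{eq:ear}
p(x)+p(z)=(\lambda-1)Q,\qquad
\sum_{w\in N(x)\setminus\{u\}}p(w)+\sum_{w\in N(z)\setminus\{u'\}}p(w)=YQ .
\end{equation}
The ear is a component of $G_v$ only if $v\in S$. By (\ref{eq:ear}), these debts
add up to at most $26\,p(S)\le 13YQ$.

Let $B$ be the sum of $p(v)$ over the pairs $(v,H)$ with $H=C_5$ for which this
ear pays. Multiply the second equation of (\ref{eq:ear}) by $\lambda$, and
replace each $\lambda p(w)$ by the sum of $p$ over $N(w)$. Each of $p(x)$ and
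$p(z)$ then appears at least $2+|S|$ times. For each $v$ counted in $B$, both
$x$ and $z$ lie on $H$ and have a neighbor in $N(v)$, so $p(v)$ appears at least
twice. Hence
\[
2B\le\big(\lambda Y-(2+|S|)(\lambda-1)\big)Q .
\]
The total debt $D$ of the ear thus satisfies
\[
D\le\big(13Y+5\lambda Y-5(2+|S|)(\lambda-1)\big)Q .
\]

We always have $\kappa(u)+\kappa(u')\ge q_2(\lambda)Q$. If $|S|=1$, then $x$ has
degree at least two in $G_z$. So $u$ is not in a component $K_2$ of $G_z$, and
$s(z,u)=25$. By symmetry $s(x,u')=25$. These two surpluses add
$25(\lambda-1)Q$ to the credits. Whether $|S|=1$ or $|S|\ge2$, it follows that
\begin{align*}
\kappa(u)+\kappa(u')-D
&\ge\big(q_2(\lambda)-13Y-5\lambda Y+20(\lambda-1)\big)Q\\
&=(129-124\lambda+43\lambda^2-5\lambda^3)\,Q .
\end{align*}
The derivative of this cubic has discriminant $-44$, so the cubic is decreasing.
Its value at $\lambda=4$ is 1. Thus $u$ and $u'$ can pay, by splitting each
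debt in the ratio $\kappa(u):\kappa(u')$.

\medskip\noindent{\it Step 5: debts of type 3.}
A vertex of $H$ of degree $d$ has $d-2$ neighbors outside $H$, which we call its
\emph{outer} neighbors. They lie in $N(v)$. We use the first of the following
cases that applies.

\smallskip
(i) \emph{Two vertices of $H$ have degree four.}
Each such vertex $u$ has $s(v,u)=8$. Two of them pay $5p(v)$ each, out of the
term $s(v,u)p(v)$ of their credits.

\smallskip
(ii) \emph{Two vertices $u,u'$ of $H$ of degree three have the same outer
neighbor.}
They are nonadjacent, so they also have a common neighbor on $H$. Thus
\[
N(u)=\{m,m',r\},\qquad N(u')=\{m,m',r'\},
\]
where exactly one of $m,m'$ lies on $H$, and $rr'$ is an edge of $H$.
The vertex $r$ has an outer neighbor. This is not the outer neighbor of $u$,
since $G$ is triangle-free, and so it is not in $N[u']$. Hence $r$ has degree at
least two in $G_{u'}$, and $s(u',u)=51$. By symmetry $s(u,u')=51$.
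We let $u$ and $u'$ pay out of the corresponding two terms of their credits.
These terms add up to $51Q$, where $Q=p(u)+p(u')$.

Fix $\{u,u'\}$. This determines $\{m,m'\}$ and $\{r,r'\}$. Let $B$ be the sum of
$p(v)$ over the pairs $(v,H)$ for which $u,u'$ pay in this way. Each such $v$
differs from $u$ and $u'$, is adjacent to $m$ or $m'$, and has a common neighbor
with each of $r$ and $r'$. By (\ref{eq:walks}),
\[
\lambda\big(p(m)+p(m')\big)\ge 2Q+B,\qquad
\lambda^2p(r)\ge B,\qquad \lambda^2p(r')\ge B .
\]
Consequently
\[
\lambda^2Q=2\lambda\big(p(m)+p(m')\big)+\lambda\big(p(r)+p(r')\big)
\ge 4Q+2B+2B/\lambda .
\]
Since $\lambda\le4$, this gives $12Q\ge 5B/2$. So $10B\le48Q<51Q$, as required.

\smallskip
(iii) \emph{Neither {\rm (i)} nor {\rm (ii)} applies.}
The vertices of $H$ of degree three have distinct outer neighbors, and
$d(v)\le4$. So $H=u_1u_2u_3u_4u_5$ has exactly one vertex of degree four, say
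$u_1$, and the outer neighbors of $u_2,\dots,u_5$ make up all of $N(v)$.
The two outer neighbors of $u_1$ are not adjacent to $u_2$ or $u_5$, so they
are the outer neighbors of $u_3$ and $u_4$. It follows that $u_3u_4$ is a
component of $G_{u_1}$, and $s(u_1,u_3)=13$.

We let $u_1$ pay $8p(v)$ out of its term $s(v,u_1)p(v)$, and $u_3$ pay $2p(v)$
out of its term $s(u_1,u_3)p(u_1)=13p(u_1)$. Fix the ordered pair $(u_1,u_3)$,
and let $B$ be the sum of $p(v)$ over the debts paid in this way. Each such $v$
has $c(u_1,v)=2$. By (\ref{eq:two}), $2B\le(\lambda^2-4)p(u_1)\le12p(u_1)$,
which $u_3$ can pay.

\smallskip
No term of a credit is spent twice in these cases. A vertex $u$ of degree four
uses $s(v,u)p(v)$ only for its own component of $G_v$. A vertex $u$ of degree
three uses $s(w,u)p(w)$ only for the debts assigned to $u$ and $w$, and $w$ has
degree three in (ii) and degree four in (iii).

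All debts are now paid. By Lemma~\ref{lem:avg}, $G$ meets the demands, a
contradiction.
\end{proof}

\noindent{\bf Graphs without 5-cycles}

\medskip\noindent
Now $M=1300$, and we use Table~\ref{tab:nofive}. Note that $f_4/M=4/13$.
The slopes are $\delta_d=f_{d-1}-f_d$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|c}
\hline
$d$&$f_d$&$\delta_d$&\multicolumn{1}{c|}{$q_d(t)$}&discriminant\\
\hline
0&1300&&&\\
1&742&558&&\\
2&558&184&$374-558t+184t^2$&\\
3&461&97&$548-461t+97t^2$&$-103$\\
4&400&61&$656-400t+61t^2$&$-64$\\
\hline
\end{tabular}
\caption{Demands and slopes for Theorem~\ref{thm:nofive}, with $M=1300$.}
\label{tab:nofive}
\end{table}

\begin{thm}\label{thm:nofive}
Every connected graph of maximum degree at most four with no cycle of length
three or five, other than $K_2$ and $C_7$, meets the demands of
Table~\ref{tab:nofive}.
\end{thm}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. The argument of Step~1
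above shows that $G$ has no separating clique. For $K_2$ it now uses
$742+558=1300$, and for $C_7$ it uses $461\le552$ and $6\cdot558+552=3\cdot1300$.
So the minimum degree is at least two. Even cycles, and odd cycles of length at
least nine, meet the demands because $558/1300<4/9$. Thus $G$ has a vertex of
degree at least three.

We claim that $\lambda\ge2.1$. Let $\mu$ be the minimum of $p(x)/p(u)$ over
ordered pairs $(u,x)$ of adjacent vertices. If $(u,x)$ attains the minimum, then
the eigenvalue equation at $x$ gives $\lambda\ge1/\mu+\mu$. The equation at a
vertex of degree at least three gives $\lambda\ge3\mu$. The first bound proves
the claim if $\mu\le0.7$, and the second proves it if $\mu\ge0.7$.

Put $y_v(u)=f_{d(u)-c(u,v)}$. The slopes decrease, so all surpluses are
nonnegative. Two adjacent vertices of $G_v$ cannot both have a neighbor in
$N(v)$, since this would give a triangle or a 5-cycle. In particular, $G_v$ has
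no component $K_2$. By minimality, only the components $C_7$ have positive
excess, and by Lemma~\ref{lem:std}(a) it is $7\cdot558-3900=6$.

Let $H$ be such a component. As $G$ is connected, some vertex $x$ of $H$ has a
neighbor in $N(v)$. The two neighbors of $x$ on $H$ then have no neighbor in
$N(v)$, so they have degree two. Each of them pays $3p(v)$.

Fix a vertex $u$ of degree two, and let $B$ be the sum of $p(v)$ over the pairs
$(v,H)$ for which $u$ pays. Each such $v$ is the end of a path of length three
from $u$. In (\ref{eq:walks}) with $k=3$, the walks with $u_2=u$ contribute
$2\lambda p(u)$, and those with $u_2\ne u$ and $u_3=u_1$ contribute at least
$\lambda p(u)$. Hence $B\le(\lambda^3-3\lambda)p(u)$. With
$t=\lambda-2\in[0.1,2]$,
\[
\kappa(u)-3B\ge\big(q_2(\lambda)-3(\lambda^3-3\lambda)\big)p(u)
=(-12+151t+166t^2-3t^3)\,p(u)>0 .
\]
Vertices of degree three or four pay nothing, and their credits are positive.
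Lemma~\ref{lem:avg} gives a contradiction.
\end{proof}

\section{Progress on $F(\Delta)$ for Higher $\Delta$}

Step~5 of the proof of Theorem~\ref{thm:ten} depends on $\Delta\le4$. For larger
degrees we use demands with no exceptional graphs, so that there are no debts.

\begin{thm}\label{thm:high}
Let $f_0=M$, $f_1=M/2$ and $f_2,\dots,f_\Delta>0$, and put
$\delta_d=f_{d-1}-f_d$. Suppose that
$\delta_1\ge\delta_2\ge\dots\ge\delta_\Delta>0$ and
\begin{equation}\label{eq:disc}
f_d^{\,2}\le4\delta_d\,(M-f_d-d\,\delta_d)\qquad\text{for }2\le d\le\Delta .
\end{equation}
Then every triangle-free graph of maximum degree at most $\Delta$ meets these
demands. In particular, $F(\Delta)\le M/f_\Delta$.
\end{thm}

\begin{proof}
We use induction on the number of vertices. We may assume that $G$ is connected
and has an edge, so that $\lambda\ge1$. By induction,
$y_v(u)=f_{d(u)-c(u,v)}$ is feasible for $G_v$, and there are no debts.
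The slopes are nonincreasing, so all surpluses are nonnegative. We have
$q_1(\lambda)=M\lambda(\lambda-1)/2\ge0$. For $d\ge2$, condition (\ref{eq:disc})
says that the discriminant of $q_d$ is at most zero, so $q_d(\lambda)\ge0$.
All credits are therefore nonnegative, and Lemma~\ref{lem:avg} applies.
\end{proof}

\section*{Appendix: Demands for Degrees up to Ten}

Take $M=f_0=10000$ and $f_1=\delta_1=5000$. Table~\ref{tab:app} gives the
remaining demands and both sides of (\ref{eq:disc}). Its last column, rounded
up, supplies the bounds of Theorem~\ref{thm:main}(c).

\begin{table}[ht]
\centering
\begin{tabular}{c|c|r|r|r|c}
\hline
$d$&$f_d$&$\delta_d$&\multicolumn{1}{c|}{$f_d^{\,2}$}&
$4\delta_d(M-f_d-d\,\delta_d)$&$M/f_d$\\
\hline
2&4000&1000&16000000&16000000&2.500\\
3&3398&602&11546404&11548768&2.943\\
4&2982&416&8892324&8909056&3.354\\
5&2673&309&7144929&7146552&3.742\\
6&2431&242&5909761&5921256&4.114\\
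7&2235&196&4995225&5012112&4.475\\
8&2072&163&4293184&4318848&4.827\\
9&1934&138&3740356&3766848&5.171\\
10&1816&118&3297856&3305888&5.507\\
\hline
\end{tabular}
\caption{Demands satisfying the hypotheses of Theorem~\ref{thm:high}.}
\label{tab:app}
\end{table}

\end{document}
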